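\documentclass[11pt]{article}
\usepackage[a4paper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem~\ref{thm:upper}}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof for Load Balancing with Duration Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online load balancing of temporary jobs on unrelated machines, where each job comes with a prediction of its duration. Azar, Buchbinder and Epshtein gave an $O(\mu(p+\log(\mu\tilde D)))$-competitive algorithm for the $\ell_p$-norm objective, where $\mu$ is the distortion of the predictions and $\tilde D$ is the largest prediction.

We give a simpler proof of their theorem, with the slightly better ratio $O(\mu(p+\log\tilde D))$. The idea is to classify the predictions in base $2^p$. Within a class the ordinary $\ell_p$ greedy rule is enough, and the term $\log\tilde D$ comes from counting the classes. The analysis consists of two short lemmas and assumes no advance knowledge of $\mu$, $\tilde D$, the time horizon or the optimum.
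\end{abstract}

\section{Introduction}

In online load balancing on unrelated machines, each arriving job $j$ must be placed at once on one of $m$ machines, and placing it on machine $i$ raises the load there by $p_{ij}$. A temporary job leaves after some duration $d_j$ and takes its load with it. An assignment is judged by the largest $\ell_p$-norm that the load vector ever reaches.

How well this can be done depends on what is known about the durations. If they are revealed on arrival and lie in $[1,D]$, the maximum load can be kept within a factor $O(\log m+\log D)$ of the optimum~\cite{AKPPW97}. If nothing is revealed, the competitive ratio is $\Omega(m/\log m)$~\cite{AAER03}. Azar, Buchbinder and Epshtein~\cite{ABE25} introduced an intermediate model in which the algorithm receives an inaccurate prediction of each duration. Their main theorem shows that a constant multiplicative error costs only a constant factor over the known-duration bound. This is not obvious, because stretching all durations by a constant factor can raise the optimum by a factor of order $\log D$~\cite{ABE25}. Our purpose is to give a simpler proof of that theorem.

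\subsection{Our Results}

Job $j$ arrives with a prediction $\tilde d_j\in[1,\tilde D]$ such that $\tilde d_j/\mu_2\le d_j\le\mu_1\tilde d_j$, where $\mu_1,\mu_2\ge1$. The distortion is $\mu\triangleq\mu_1\mu_2$. The algorithm is not told $\mu_1$, $\mu_2$ or $\tilde D$. Logarithms are in base $2$.

\begin{theorem}\label{thm:upper}
For every $p\ge1$, load balancing of temporary jobs with predictions has a deterministic online algorithm with competitive ratio at most $96\mu(p+\log\tilde D)$ for the $\ell_p$-norm objective. For the $\ell_\infty$-norm there is one with ratio at most $192\mu\log(2m\tilde D)$.
\end{theorem}

This implies \cite[Theorem~1]{ABE25}, whose bounds are $O(\mu(p+\log(\mu\tilde D)))$ and $O(\mu\log(m\mu\tilde D))$. It also removes the term $\mu\log\mu$, so that for fixed $p$ and $\tilde D$ the ratio is linear in $\mu$. The same proof covers the routing problem of~\cite{ABE25}, where each decision of our algorithm is a shortest path computation (Appendix~\ref{app:routing}).

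\subsection{Our Techniques}

The only earlier proof we know of is the one in~\cite{ABE25}. There, each job reserves its machine for $\mu_1\tilde d_j$ time units. The algorithm is greedy for the vector scheduling potential of~\cite{IKKP19},
\[
\sum_t\Big(\sum_i x_i(t)^p\Big)^{(p+\log\tilde T)/p},\qquad \tilde T=2\mu_1\tilde D,
\]
where $x$ is the reserved load. The outer exponent makes a sum over $\tilde T$ time slots behave like a maximum. It also couples the machines and depends on two unknown parameters. The analysis is therefore carried out under assumptions, which two further reductions remove. One of these restarts the algorithm while doubling a guess of $\mu_1$ and squaring a guess of $\tilde D$.

We drop the outer exponent and use the plain potential $\sum_i\int x_i(t)^p\,dt$. Two observations make this possible.

\begin{enumerate}
\item \emph{If every job reserves twice the time it needs, every peak is wide.} The jobs that are active at a given moment all keep their reservations for a while longer, so a large actual load shows up in the integral. For jobs whose predictions are within a factor $b$ of each other, passing from the integral to the peak then costs only $O(b^{1/p})$.
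\item \emph{For $b=2^p$ this cost is a constant.} Such a class of jobs contributes $O(\mu p)$ times the optimum. There are at most $1+(\log\tilde D)/p$ classes, and the triangle inequality gives $O(\mu(p+\log\tilde D))$.
\end{enumerate}

As a result, $\tilde D$ does not appear in the algorithm and never has to be guessed. The only convexity we need is that of $a\mapsto a^p$. The unknown $\mu_1$ is handled by rounding to a power of two, which contributes a sum $1+2+4+\cdots$ to the last line of the proof.

Several ingredients are taken from~\cite{ABE25}. The most important are the use of overestimated reservations and the observation that, seen from the present, the reserved load can only decrease. Like them, we also cut time into windows and estimate $\mu_1$ from the ages of the jobs. Lemma~\ref{lem:greedy} inserts their monotonicity observation into the standard analysis of the $\ell_p$ greedy rule~\cite{C08}, in the form presented in \cite[Theorem~1.2]{KMS24}. We prove everything we use, apart from the inequalities of Minkowski and Bernoulli.

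\subsection{Related Work}

For permanent jobs, Awerbuch et al.~\cite{AAGKKV95} showed that the greedy rule is $O(p)$-competitive, and Caragiannis~\cite{C08} found its exact ratio. Kesselheim, Molinaro and Singla~\cite{KMS24} extended the analysis to norms that have a supermodular power. Their argument can be used to shorten the final calculation in~\cite{ABE25}, but it leaves the nested potential and the guessing of $\tilde D$ in place.

Known durations lead to vector scheduling, with one dimension for each time slot. Im et al.~\cite{IKKP19} proved tight bounds for that problem under $\ell_p$-norms. For the maximum load, Zhu et al.~\cite{ZLMC12} used a single norm over all pairs of a machine and a dimension, with an exponent that grows with the number of dimensions. Classifying jobs by duration is a familiar device, for instance in clairvoyant dynamic bin packing~\cite{RT16,AV19}. What we add is the choice of the base $2^p$, together with the slack in the reservations.

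\section{Preliminaries}

Jobs are presented in order of their arrival times $t_j$, with ties ordered arbitrarily. Job $j$ is \emph{active} during $[t_j,t_j+d_j)$. Times may be real numbers, and the slotted model of~\cite{ABE25} is the case in which all $t_j$ and $d_j$ are integers. As in that model, the algorithm sees which jobs are still active. We assume that every job has a machine with $p_{ij}<\infty$.

Placing job $j$ on machine $i$ adds the vector $p_{ij}e_i\in\RR_+^m$ to the load, where $e_i$ is the $i$-th unit vector. Let $v_j$ be the vector chosen by the algorithm and $v_j^*$ the one chosen by a fixed optimal assignment. For a set $J$ of jobs, let $\ell_J(t)$ be the sum of $v_j$ over the jobs of $J$ that are active at time $t$. We write $\ell(t)$ when $J$ contains all jobs, and we define $\ell^*(t)$ in the same way from the vectors $v_j^*$. The algorithm pays $\max_t\|\ell(t)\|_p$, and $\OPT\triangleq\max_t\|\ell^*(t)\|_p$.

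Inequalities between vectors are coordinatewise, and $\one_I$ is the indicator function of an interval $I$. For a step function $z:\RR\to\RR_+^m$ of bounded support, let
\[
\|z\|\triangleq\Big(\int\|z(t)\|_p^p\,dt\Big)^{1/p}=\Big(\sum_{i=1}^m\int z_i(t)^p\,dt\Big)^{1/p}.
\]
This is the usual $L_p$-norm on pairs of a machine and a time.

\section{Upper Bounds}

We recall the statement to be proved.

\begin{restated}
For every $p\ge1$, load balancing of temporary jobs with predictions has a deterministic online algorithm with competitive ratio at most $96\mu(p+\log\tilde D)$ for the $\ell_p$-norm objective. For the $\ell_\infty$-norm there is one with ratio at most $192\mu\log(2m\tilde D)$.
\end{restated}

\paragraph*{The Load Balancing Algorithm}
When job $j$ arrives, compute three numbers.
\begin{itemize}
\item The \emph{stretch} $\lambda$ is the least number in $\{1,2,4,\ldots\}$ such that $t_j-t_k\le\lambda\tilde d_k$ for every job $k$ that is active at time $t_j$.
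\item The \emph{scale} $s$ is the number in $\{1,2^p,2^{2p},\ldots\}$ such that $s\le\tilde d_j<2^ps$.
\item The \emph{window} is $\lfloor t_j/L\rfloor$, where $L\triangleq2^p\lambda s$.
\end{itemize}
Jobs with the same stretch and scale form a \emph{class}, and jobs of a class with the same window form a \emph{batch}. Job $j$ reserves the interval $R_j\triangleq[t_j,\,t_j+2\lambda\tilde d_j)$. It is placed on a machine that minimizes $\|\sum_k v_k\one_{R_k}\|$, where $k$ ranges over $j$ and all earlier jobs of its batch, active or not.

\medskip
The first lemma compares the reservations of a batch with the optimal assignment. The latter is charged for job $j$ only during $S_j\triangleq[t_j,\,t_j+\tilde d_j/\mu_2)$, when the job is certainly active.

\begin{lemma}\label{lem:greedy}
Let $B$ be a batch with stretch $\lambda$, and let $x=\sum_{j\in B}v_j\one_{R_j}$ and $y=\sum_{j\in B}v_j^*\one_{S_j}$. Then $\|x\|\le3\lambda\mu_2p\,\|y\|$.
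\end{lemma}

\begin{proof}
Let $\rho=2\lambda\mu_2$, so that $S_j$ is the first $1/\rho$ fraction of $R_j$. Number the jobs of $B$ as $1,2,\ldots$ in order of arrival. Let $x_j$ and $y_j$ be the sums of the first $j$ terms of $x$ and $y$. Fix $j$, and for $u\in\RR_+^m$ let $g(u)=\|u+v_j^*\|_p^p-\|u\|_p^p$. Since $a\mapsto a^p$ is convex, $g$ is non-decreasing in each coordinate. We have
\begin{align}
\|x_j\|^p-\|x_{j-1}\|^p
&\le\int_{R_j}g\big(x_{j-1}(t)\big)\,dt\label{eq:greedy}\\
&\le\rho\int_{S_j}g\big(x_{j-1}(t)\big)\,dt\label{eq:prefix}\\
&\le\rho\int_{S_j}g\big(x(t)+y_{j-1}(t)\big)\,dt
=\rho\big(\|x+y_j\|^p-\|x+y_{j-1}\|^p\big).\label{eq:final}
\end{align}
Inequality~\eqref{eq:greedy} holds because the algorithm could have chosen $v_j^*$. For~\eqref{eq:prefix}, all earlier reservations begin by time $t_j$. Hence $x_{j-1}(t)$, and with it the integrand, is non-increasing on $R_j$. Inequality~\eqref{eq:final} holds because $x_{j-1}\le x+y_{j-1}$.

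Both sides telescope when summed over $j$, giving $\|x\|^p\le\rho(\|x+y\|^p-\|x\|^p)$. We rearrange this and apply the inequalities of Bernoulli and Minkowski:
\[
\|x\|\le\Big(1-\frac1{\rho+1}\Big)^{1/p}\|x+y\|\le\Big(1-\frac1{(\rho+1)p}\Big)\big(\|x\|+\|y\|\big).
\]
Thus $\|x\|\le(\rho+1)p\,\|y\|$, and $\rho+1\le3\lambda\mu_2$.
\end{proof}

The second lemma turns this into a bound on the actual load of a class.

\begin{lemma}\label{lem:class}
If $C$ is a class with stretch $\lambda$, then $\|\ell_C(t)\|_p\le24\lambda\mu_2p\cdot\OPT$ at every time $t$.
\end{lemma}

\begin{proof}
Let $s$ be the scale of $C$ and let $L=2^p\lambda s$. The load $\ell_C$ rises only when a job of $C$ arrives, so we may assume that $t$ is the arrival time of such a job. That job has stretch $\lambda$, and therefore every $k\in C$ that is active at time $t$ satisfies
\begin{equation}\label{eq:age}
0\le t-t_k\le\lambda\tilde d_k<L.
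\end{equation}
In particular, these jobs belong to at most two batches. Let $B$ be one of them, with $x$ and $y$ as in Lemma~\ref{lem:greedy}. Then
\begin{align}
\|x\|&\ge(\lambda s)^{1/p}\,\|\ell_B(t)\|_p,\label{eq:x}\\
\|y\|&\le(2L)^{1/p}\cdot\OPT\le4(\lambda s)^{1/p}\cdot\OPT.\label{eq:y}
\end{align}
To see~\eqref{eq:x}, let $k\in B$ be active at time $t$. By~\eqref{eq:age}, its reservation ends at $t_k+2\lambda\tilde d_k\ge t+\lambda\tilde d_k\ge t+\lambda s$. So $x$ is at least $\ell_B(t)$ throughout $[t,t+\lambda s)$. To see~\eqref{eq:y}, note that the intervals $S_k$ for $k\in B$ begin in one window of length $L$ and are shorter than $L$. So $y$ vanishes outside an interval of length $2L=2^{p+1}\lambda s$. Moreover $y\le\ell^*$, since each job $k$ is active throughout $S_k$.

By \eqref{eq:x}, \eqref{eq:y} and Lemma~\ref{lem:greedy}, we get $\|\ell_B(t)\|_p\le12\lambda\mu_2p\cdot\OPT$. Adding the two batches proves the lemma.
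\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
An active job $k$ has age less than $d_k\le\mu_1\tilde d_k$, so every stretch is a power of two below $2\mu_1$. These powers of two add up to less than $4\mu_1$. There are at most $1+(\log\tilde D)/p$ scales. By the triangle inequality and Lemma~\ref{lem:class}, at every time $t$,
\[
\|\ell(t)\|_p\le\sum_C\|\ell_C(t)\|_p\le\Big(1+\frac{\log\tilde D}{p}\Big)\cdot4\mu_1\cdot24\mu_2p\cdot\OPT=96\mu(p+\log\tilde D)\cdot\OPT.
\]
For the $\ell_\infty$-norm, run the algorithm with $p=\log(2m)$. Then $\|u\|_\infty\le\|u\|_p\le2\|u\|_\infty$ for all $u\in\RR^m$, so the ratio at most doubles.
\end{proof}

\section{Discussion and Open Problems}

For the maximum load, Theorem~\ref{thm:upper} does not narrow the gaps pointed out in~\cite{ABE25}. The lower bounds there grow like $\sqrt\mu$ and $\sqrt{\log\tilde D/\log\log\tilde D}$, while the upper bound is linear in $\mu$ and in $\log\tilde D$. In our proof the dependence on $\tilde D$ enters at a single step, the triangle inequality over the scales. It would be interesting to know whether coordinating the scales can reduce it.

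Our algorithm observes departures only in order to compute the stretch. If $\mu_1$ is known, we may give every job the stretch $\lambda=\mu_1$, and the same proof gives the ratio $24\mu(p+\log\tilde D)$. We do not know whether a ratio of this order is possible for an algorithm that neither knows $\mu_1$ nor observes departures.

\appendix
\section{An Algorithm for the Routing Problem}\label{app:routing}

In the routing problem the machines are the $m$ edges of a graph. Job $j$ must be given a path $W$ between two specified nodes, which adds the vector $\sum_{i\in W}p_{ij}e_i$ to the load. Our proofs use only that $v_j$ and $v_j^*$ are non-negative and that the algorithm could have chosen $v_j^*$. Theorem~\ref{thm:upper} therefore holds for routing, with the greedy choice made over paths.

This choice is easy to compute. Let $z$ be the reserved load of the earlier jobs in the batch of $j$. Choosing $W$ raises $\|z\|^p$ by $\sum_{i\in W}c_i$, where
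\[
c_i=\int_{R_j}\Big[\big(z_i(t)+p_{ij}\big)^p-z_i(t)^p\Big]\,dt\ \ge0 .
\]
The algorithm thus takes a shortest path under the edge lengths $c_i$.

\end{document}
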